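# Possibly every real function is continuous on a non-meagre set while non(𝓜) is large

Claude

*Autonomous unpublished manuscript*

## §0 Introduction

Sierpiński and Zygmund [SZ23] found a real function that is continuous on no set of size $2^{\aleph_0}$. Consistently, every real function has an uncountable continuous restriction [ARSh:153]. Answering a question of Fremlin, Shelah [Sh:473] proved the consistency of

$(*)$ every $f:2^\omega\to2^\omega$ is continuous on some non-meagre set.

In his model $2^{\aleph_0}=\aleph_2$ and the sets have size $\aleph_1$, and he asked whether they can be larger. Greenberg and Shelah [GrSh14, §6] later obtained $(*)$ with a large regular continuum, again with sets of size $\aleph_1$. The measure analogue of $(*)$ was proved consistent by Rosłanowski and Shelah [RoSh:736].

We answer the question on size in a strong form: the sets can have any regular uncountable size $\kappa$ while all smaller sets are meagre. Write $\mathcal M,\mathcal N$ for the meagre and null ideals. The results are as follows.

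**(A)** Assume GCH. Let $\kappa<\lambda\le\chi$ be cardinals, with $\kappa$ regular uncountable and $\operatorname{cf}\lambda,\operatorname{cf}\chi\ge\kappa$. Then some cofinality-preserving extension satisfies $(*)$ and
$$\operatorname{add}(\mathcal M)=\operatorname{non}(\mathcal M)=\kappa,\qquad \operatorname{cov}(\mathcal M)=\operatorname{cof}(\mathcal M)=\lambda,\qquad 2^{\aleph_0}=\chi .$$

**(B)** In ZFC, $(*)$ implies $\operatorname{add}(\mathcal M)=\operatorname{non}(\mathcal M)<\operatorname{cov}(\mathcal M)$ and $\operatorname{add}(\mathcal N)=\operatorname{cov}(\mathcal N)$.

Together these determine exactly which pairs $(\operatorname{non}(\mathcal M),\operatorname{cof}(\mathcal M))$ are compatible with $(*)$. The continuum may be any cardinal above $\aleph_1$ of uncountable cofinality, for instance $\aleph_{\omega_1}$. It also follows that $(*)$ and its measure analogue can never hold together. What remains open is listed in 2.4.

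As in [Sh:473], we take a $\Delta$-system of isomorphic names for pairs $(x,f(x))$, with $x$ Cohen, and pass a generic function through many of these pairs. There, non-meagreness is preserved because the quotient forcings are Cohen. That is unavailable here, since (B) forces us to add dominating reals. We use instead a class of c.c.c. forcings in which every set of coordinates gives a complete subforcing. The final forcing is added generically by approximations of size $<\kappa$. Building a c.c.c. forcing from small approximations is a known device, see [Sh:895], and dominating reals along a partial order go back to Hechler [He74].

A *string* is a member of $2^{<\omega}$. Its length is $|t|$, the relation $t\trianglelefteq u$ means that $u$ extends $t$, and $[t]=\{u\in2^\omega:t\trianglelefteq u\}$. Using $\mathbb R$ in place of $2^\omega$ does not change $(*)$: the two spaces are Borel isomorphic by a category-preserving map, and Borel functions are continuous on comeagre sets. For standard facts on cardinal characteristics see [BJ95].

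## §1 Continuity on a Large Non-Meagre Set

In the next definition, a point plays the role of the stem of a condition. A finite set of facts restricts how stems may be moved.

**1.1 Definition.** 1) Let $A$ be a set, whose members are called *sorts*. For $i\in A$ let $D_i$ be a countable set with a distinguished element $\bot$. For $Z\subseteq A$:

- $D_Z$ is the set of *points* $e\in\prod_{i\in Z}D_i$ with $e(i)=\bot$ for all but finitely many $i$;
- $\operatorname{Map}(Z)$ is the monoid of *maps* $F=\langle F_i:i\in Z\rangle$, where $F_i:D_i\to D_i$ and $F_i(\bot)=\bot$ for all but finitely many $i$.

Maps act on points coordinatewise, and on maps by composition on the left. An action of $\operatorname{Map}(Z)$ is also regarded as an action of $\operatorname{Map}(A)$, through restriction.

2) A *relation* consists of a countable *support* $B\subseteq A$, a set on which $\operatorname{Map}(B)$ acts, and a subset $U$ of that set. A *system* $\mathbf a$ consists of $A=A^{\mathbf a}$, the sets $D_i$, and a set of relations.

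3) A *fact* is a pair $(y,U)$ with $U$ a relation and $y\in U$. A map $F$ *preserves* it if $Fy\in U$. For a finite set $\Gamma$ of facts, $N(\Gamma)$ is the set of $F\in\operatorname{Map}(A)$ preserving all of them. The sets $N(\Gamma)\restriction Z$ generate a filter $\mathcal F^{\mathbf a}_Z$ on $\operatorname{Map}(Z)$. Put $\mathcal F^{\mathbf a}=\mathcal F^{\mathbf a}_A$.

4) $\mathbf a\le\mathbf b$ means that the sorts (with their $D_i$) and relations of $\mathbf a$ are among those of $\mathbf b$, and $\mathcal F^{\mathbf b}_{A^{\mathbf a}}=\mathcal F^{\mathbf a}$.

5) If $\operatorname{Map}(Z)$ acts on $Y$, a set $O\subseteq Y$ is *open* if for each $y\in O$ there is $N\in\mathcal F^{\mathbf a}_Z$ with $Ny\subseteq O$. The forcing $P^{\mathbf a}_Z$ consists of the non-empty open subsets of $D_Z$, smaller sets being stronger. Put $P^{\mathbf a}=P^{\mathbf a}_A$.

**1.2 Observation.** 1) The sets $N(\Gamma)y$ are open and form a base. Relations are open, and equivariant functions are continuous and open.

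2) Identifying sets with their preimages under projection, $P^{\mathbf a}_Z$ is a complete subforcing of $P^{\mathbf a}$. So $P^{\mathbf a}$ is a complete subforcing of $P^{\mathbf b}$ when $\mathbf a\le\mathbf b$. Each condition $N(\Gamma)e$ belongs to $P_B^{\mathbf a}$ for a countable $B$.

3) If $A^{\mathbf a}\cap A^{\mathbf b}=R$ and $\mathcal F^{\mathbf a}_R=\mathcal F^{\mathbf b}_R$, then $\mathbf a,\mathbf b\le\mathbf a\cup\mathbf b$.

4) The union of a $\le$-directed family of systems is $\ge$ each member.

*Proof.* 1) If $F\in N(\Gamma)$, then $F\Gamma=\{(Fy,U):(y,U)\in\Gamma\}$ is a set of facts and $N(F\Gamma)F\subseteq N(\Gamma)$. Hence $N(\Gamma)y$ is open, and the rest follows.

2) Projections are equivariant and onto. For $B$ take the union of the supports in $\Gamma$.

3) Let $N\in\mathcal F^{\mathbf a}$ and $N'\in\mathcal F^{\mathbf b}$. The set of $F\in N$ with $F\restriction R\in N'\restriction R$ belongs to $\mathcal F^{\mathbf a}$, and each such $F$ can be joined with a member of $N'$.

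4) Any finite set of facts lies in one member of the family. $\square_{1.2}$

**1.3 Definition.** A *construction* is a system $\mathbf a$ whose sorts are well ordered and are of the three kinds below. Each sort $j$ has a set $\operatorname{dep}(j)$ of earlier sorts and its own relations, supported in $\{j\}\cup\operatorname{dep}(j)$. There are no other relations.

A set $Z$ is *closed* if $\operatorname{dep}(j)\subseteq Z$ for all $j\in Z$. Then $\mathbf a\restriction Z$ is the system formed by the sorts in $Z$ and their relations. We write $\mathbf a_{<j}$ for the restriction to the sorts below $j$.

**(a) Cohen sorts.** Here $D_j=2^{<\omega}\cup\{\bot\}$ and $\operatorname{dep}(j)=\emptyset$. The relations are the sets
$$\{(s^\frown w,\ s'^\frown w):w\in2^{<\omega}\}\subseteq D_j^2\qquad(|s|=|s'|).$$

A map $F$ *appends* $\langle w_m:m<\omega\rangle$ at $j$ if $F_j(t)=t^\frown w_{|t|}$ for all strings $t$. It *appends $w$* if all $w_m$ equal $w$. Such maps preserve every fact of $j$.

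A Cohen sort $j\notin R$ is *free over* $R$ in a system if for every $N\in\mathcal F$ there is $N'\in\mathcal F_R$ with this property: for all $H\in N'$ and all $\langle w_m\rangle$, some $F\in N$ extends $H$ and appends $\langle w_m\rangle$ at $j$. This depends only on $\mathcal F_{R\cup\{j\}}$.

**(b) Hechler sorts.** Here $D_j=\omega^{<\omega}\cup\{\bot\}$, and $j$ comes with a set of *demands*. A demand is a family $\langle O_{n,m}:n,m<\omega\rangle$ of subsets of $D_B$, increasing in $m$ and open in $\mathbf a_{<j}$, where $B$ is a countable set of earlier sorts. The set $\operatorname{dep}(j)$ is the union of these $B$. The relations are $\{t\in\omega^{<\omega}:s\trianglelefteq t\}$ for $s\in\omega^{<\omega}$ and, for each demand and each $k<\omega$,
$$\{(t,e)\in\omega^{<\omega}\times D_B:\ e\in O_{n,t(n)}\text{ whenever }k\le n<|t|\}.\tag{1}$$

**(c) Function sorts.** A *column* is a one-to-one sequence $K=\langle k_n:n<\nu\rangle$ of sorts, $1\le\nu\le\omega$, with $k_0$ Cohen. We also write $K$ for its range. Columns $K,K'$ disjoint from $R$ are *alike over* $R$ if they have the same length, $D_{k_n}=D_{k'_n}$ for all $n$, and renaming $k_n$ as $k_n'$ turns $\mathcal F_{R\cup K}$ into $\mathcal F_{R\cup K'}$. We then identify points and maps on $K'$ with points and maps on $K$.

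A function sort $j$ comes with a set $R$ of sorts (the *root*), a column $K$ (the *prototype*), and columns $K^\rho$ for $\rho$ in some subset of $2^\omega$. All these sorts lie below $j$, and together they form $\operatorname{dep}(j)$. The columns are disjoint from $R$. We require that, in $\mathbf a_{<j}$, the sort $k_0$ is free over $R$, and each $K^\rho$ and $K$ are alike over $R$.

For $c\in D_K$ write $t(c)=c(k_0)$. A *sheet* is a function $X:2^\omega\to D_K$ such that, for every $u$, $t(X(u))$ is a string $\trianglelefteq u$ and $X$ is constant on $[t(X(u))]$. The finitely many values of $X$ are its *entries*. Let $D_j$ consist of $\bot$ and the locally constant functions $g$ from $2^\omega$ to sheets. This is a countable set. We write $g(\sigma,u)$ for $g(\sigma)(u)$. An entry of $g$ is an entry of one of its sheets.

The *$n$-array* of sheets $X_1,\dots,X_l$ at $v\in2^\omega$ is $\langle X_a(s^\frown v):1\le a\le l,\ s\in2^n\rangle$. It is *level* if the strings of all its members have the same length, and this length is at least $n$.

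The relations of $j$ are the following. In them $g,g_a\ne\bot$, $l\geq1$, $B\subseteq R$ is countable, $H$ ranges over $\operatorname{Map}(B)$, and openness refers to $\mathbf a_{<j}$.

- *Links.* For each $K^\rho$: the set of $(g,c)\in D_j\times D_{K^\rho}$ such that $c$ is an entry of $g(\rho)$.
- *Existential promises.* For each $\sigma\in2^\omega$ and each open $\psi\subseteq D_K^{\,l}\times\operatorname{Map}(B)$: the set of $(g_1,\dots,g_l,H)$ such that $(\bar c,H)\in\psi$ for some entries $c_a$ of $g_a(\sigma)$.
- *Universal promises.* For each $n$ and each open $\psi\subseteq D_K^{\,l\times2^n}\times\operatorname{Map}(B)$: the set of $(g_1,\dots,g_l,H)$ such that, for all $\sigma,v$, the $n$-array $\bar c$ of $g_1(\sigma),\dots,g_l(\sigma)$ at $v$ is level and $(\bar c,H)\in\psi$.

We next describe how sheets follow a move of the earlier sorts. Fix a function sort $j$ and a finite set $\Delta$ of its promise facts. Let $\mathcal G\subseteq D_j\setminus\{\bot\}$ be finite and contain every $g$ occurring in $\Delta$. Let $m_0$ bound the lengths of the strings of all entries of members of $\mathcal G$.

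Call $N\in\mathcal F^{\mathbf a_{<j}}_{R\cup K}$ *adequate* if every $F\in N$ satisfies:

1. there are strings $w^F_m$ with $F_{k_0}(t)=t^\frown w^F_m$ whenever $|t|=m\le m_0$;
2. if a fact in $\Delta$ concerns $(\bar g,H_0)$ and $\psi$, and $\bar c$ is a tuple of entries of members of $\mathcal G$ with $(\bar c,H_0)\in\psi$, then $(F\bar c,FH_0)\in\psi$.

There are finitely many such tuples, so all sufficiently small $N$ are adequate.

Let $N$ be adequate and $H\in\operatorname{Map}(R)$. Suppose that for each string $w$ we have chosen $F^w\in N$ extending $H$ and appending $w$ at $k_0$. By freeness this is possible for all $H$ in some member of $\mathcal F_R^{\mathbf a_{<j}}$, in particular for $H=\mathrm{id}$.

For $F\in N$ extending $H$ and a sheet $X$ of a member of $\mathcal G$, define $X^F$ as follows. Given $u$, let $c=X(u)$ and $m=|t(c)|$, and let $w$ be the string of length $|w_m^F|$ with $t(c)^\frown w\trianglelefteq u$. Put
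$$X^F(u)=\begin{cases}Fc&\text{if }w=w_m^F,\\ F^wc&\text{otherwise.}\end{cases}$$

**1.4 Claim.** In this situation:

1) $X^F$ is a sheet, and $Fc$ is an entry of $X^F$ for every entry $c$ of $X$.

2) If a fact in $\Delta$ is an existential promise at $\sigma$ about $(\bar g,H_0)$, then the sheets $g_a(\sigma)^F$ and the map $HH_0$ meet its requirement. The $F$-images of the old witnesses are witnesses.

3) If a fact in $\Delta$ is a universal promise about $(\bar g,H_0)$, then for all $\sigma,v$ the array of the sheets $g_a(\sigma)^F$ at $v$, together with $HH_0$, meets its requirement.

*Proof.* The string of $X^F(u)$ is $t(c)^\frown w$, which gives 1). Part 2) follows from adequacy.

For 3), the strings in the old $n$-array have one length $m\ge n$. So the same $w$ occurs at all positions of the array. The new array is therefore the image of the old one under a single member of $N$ extending $H$, and adequacy applies. $\square_{1.4}$

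**1.5 Claim.** Let $\mathbf a$ be a construction.

1) For each finite set $\Gamma$ of facts of a sort $j$, there is a member of $\mathcal F^{\mathbf a_{<j}}$ all of whose elements extend to $j$ so as to preserve $\Gamma$. The value $F_j(\bot)$ may then be changed at will.

2) If $Z$ is closed, then $\mathbf a\restriction Z\le\mathbf a$.

3) If $Z$ is closed and $k\notin Z$ is a Cohen sort, then $k$ is free over every subset of $Z$. Its generic real
$$\dot x_k=\bigcup\{t:\{e:t\trianglelefteq e(k)\}\in\dot G\}$$
is Cohen over the extension by $P_Z^{\mathbf a}$.

4) If $e(i)=e'(i)$ whenever both differ from $\bot$, then every neighbourhood of $e$ meets every neighbourhood of $e'$. Hence $P^{\mathbf a}$ is c.c.c.

*Proof.* 1) No fact of $j$ involves $\bot\in D_j$, which gives the last sentence. For a Cohen sort use $F_j=\mathrm{id}$. The same works for a Hechler sort, since $F$ only has to keep finitely many points inside open sets $O_{n,m}$.

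Let $j$ be a function sort. Let $\Delta$ be the promise facts in $\Gamma$, let $\mathcal G$ contain every $g$ occurring in $\Gamma$, and let $N$ be adequate. Consider the maps $F$ such that the $F^w$ exist for $H=F\restriction R$, and $F\restriction(R\cup K^\rho)\in N$ for each of the finitely many $\rho$ whose link occurs in $\Gamma$. These maps form a member of $\mathcal F^{\mathbf a_{<j}}$.

Choose disjoint clopen neighbourhoods of these $\rho$. Put $\Phi(\sigma)=F\restriction(R\cup K^\rho)$ for $\sigma$ in the neighbourhood of $\rho$, and $\Phi(\sigma)=F^{\emptyset}$ for the remaining $\sigma$. For $g\in\mathcal G$ let $F_j(g)(\sigma)=g(\sigma)^{\Phi(\sigma)}$. By 1.4 this preserves $\Gamma$.

2) We prove the statement for initial segments of $\mathbf a$ by induction. Limit steps are immediate, because sets of facts are finite. Let $j$ be the last sort and let $\Gamma$ be a finite set of facts.

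If $j\in Z$, the facts of $j$ are supported in $Z$, and we apply the induction hypothesis to the other facts. If $j\notin Z$, then by 1) the restriction of $N(\Gamma)$ to the sorts below $j$ belongs to $\mathcal F^{\mathbf a_{<j}}$, and the induction hypothesis applies to it.

3) The set $Z\cup\{k\}$ is closed. By 2), its filter is generated by the facts of sorts in $Z$ and the facts of $k$, and these have disjoint supports. Freeness follows, and $P_{Z\cup\{k\}}^{\mathbf a}$ is equivalent to the product of $P_Z^{\mathbf a}$ and Cohen forcing.

4) We first show that for every point $d$ and every finite $\Gamma$ there is $F\in N(\Gamma)$ with
$$F_i(\bot)=F_i(d(i))\quad\text{for all }i.\tag{2}$$
Use induction on initial segments. At a limit, $\Gamma$ and the non-$\bot$ values of $d$ lie in a shorter segment, and we extend by the identity. If $j$ is the last sort, apply 1) to its facts. By induction choose $F$ below $j$ in the resulting set, preserving the other facts and satisfying (2). Extend $F$ to $j$. If $d(j)\neq\bot$, reset $F_j(\bot)$ to $F_j(d(j))$.

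Now let $d$ combine the non-$\bot$ values of $e$ and $e'$. If $F\in N(\Gamma\cup\Gamma')$ satisfies (2), then $Fe=Fd=Fe'$. So $N(\Gamma)e$ meets $N(\Gamma')e'$. Since each $D_i$ is countable, the $\Delta$-system lemma gives the c.c.c. $\square_{1.5}$

**1.6 Definition.** A construction $\mathbf q$ *extends* a construction $\mathbf p$ if $\mathbf p\le\mathbf q$ and the sorts of $\mathbf p$ keep their order, kinds, roots, prototypes, demands and linked columns. They may acquire further demands and linked columns.

**1.7 Claim.** Let the constructions $\mathbf p_\varepsilon$ take their sorts from one well-ordered set. Suppose they agree on the kind, $D_j$, root and prototype of every common sort, and never assign different columns to the same pair $(j,\rho)$.

1) If $\mathbf s=\bigcup_\varepsilon\mathbf p_\varepsilon$ and every $\mathbf p_\varepsilon\le\mathbf s$, then $\mathbf s$ is a construction extending each $\mathbf p_\varepsilon$.

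2) The same holds when $\mathbf s$ is this union together with one further link, of the following form. It joins a function sort $j$ of $\mathbf p_0$, with root $R$ and prototype $K$, at an unused $\rho$, to a column $K'$ of $\mathbf p_1$ below $j$. Here $R\subseteq A^{\mathbf p_1}\setminus K'$, and renaming turns $\mathcal F^{\mathbf p_0}_{R\cup K}$ into $\mathcal F^{\mathbf p_1}_{R\cup K'}$.

*Proof.* Let $\mathbf p=\mathbf p_\varepsilon$, and let $Z\subseteq A^{\mathbf p}$ lie below a sort $i$. Adding relations enlarges the filters, so by 1.5(2)
$$\mathcal F_Z^{\mathbf p_{<i}}\subseteq\mathcal F_Z^{\mathbf s_{<i}}\subseteq\mathcal F_Z^{\mathbf s}=\mathcal F_Z^{\mathbf p}=\mathcal F_Z^{\mathbf p_{<i}}.$$
Thus all the filters referred to in 1.3 are unchanged. The requirements of 1.3 hold in $\mathbf s$, and each function sort has exactly its old promises. $\square_{1.7}$

**1.8 Claim.** Let $\mathbf p$ be a construction, and consider a family of names for members of $\omega^\omega$, each a $P_B^{\mathbf p}$-name for some countable $B$. Then $\mathbf p$ can be extended by a new last Hechler sort, with one demand for each name, whose generic real eventually dominates them all.

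*Proof.* For a name $\dot z$, use the demand in which $O_{n,m}$ is the union of the conditions forcing $\dot z(n)\le m$. Each $\bigcup_mO_{n,m}$ is dense. Call the new sort $j$. The result extends $\mathbf p$ by 1.5(2).

We show that in any condition $N(\Gamma)e$ the value $t=e(j)$ can be lengthened. By 1.5(1) we may assume $t\ne\bot$. Choose an open $N\in\mathcal F^{\mathbf p}$ whose members, extended by the identity at $j$, preserve $\Gamma$. Let $(t,e_a)$, $a<l$, be the pairs with first coordinate $t$ that occur in facts of the form (1) in $\Gamma$, and let $O^a$ be the corresponding demands.

Each function $F\mapsto Fe_a$ is continuous and open. Hence there are $F\in N$ and $m$ with $Fe_a\in O^a_{|t|,m}$ for all $a<l$. Let $F_j$ send $t$ to $t^\frown\langle m\rangle$ and fix everything else. Then $F\in N(\Gamma)$.

So the generic union of the values at $j$ belongs to $\omega^\omega$. Every point with $e(j)\ne\bot$ satisfies (1) for $k=|e(j)|$, and the open set given by (1) forces domination of $\dot z$ from $k$ on. $\square_{1.8}$

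We present a $P_Z$-name $\dot y$ for a member of $2^\omega$ by open sets $O_\tau\subseteq D_Z$, for strings $\tau$, where $O_\tau$ forces $\tau\trianglelefteq\dot y$ and each $\bigcup_{|\tau|=l}O_\tau$ is dense. Note that $O_\tau\cap O_{\tau'}=\emptyset$ when $\tau,\tau'$ are incomparable.

**1.9 Main Lemma.** Let $\mathbf p$ be a construction and $R\subseteq A^{\mathbf p}$, with $\operatorname{dep}(i)\subseteq R$ for every function sort $i\in R$. Let $K$ be a column disjoint from $R$, with $k_0$ free over $R$. Let $\dot y$ be a $P^{\mathbf p}_{R\cup K}$-name for a member of $2^\omega$. Let $\mathbf q$ be $\mathbf p$ with a new last function sort $j$, having root $R$, prototype $K$ and no links.

Then there is a $P^{\mathbf q}$-name $\dot h$ for a continuous partial function from $2^\omega$ to $2^\omega$ with the following property. Suppose that:

- $\mathbf r$ extends $\mathbf q$, and $j$ has no link at $\rho$ in $\mathbf r$;
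- $\mathbf p'$ is a copy of $\mathbf p$ under an order isomorphism fixing $R$ pointwise, its sorts lie below $j$, and $A^{\mathbf p'}\cap A^{\mathbf r}=R$.

Let $K',\dot y'$ be the copies of $K,\dot y$, and let $\dot x'=\dot x_{k_0'}$. Let $\mathbf s$ be $\mathbf r\cup\mathbf p'$ together with the link of $j$ at $\rho$ to $K'$. Put
$$E=\{e\in D_{A^{\mathbf s}}:e(j)\neq\bot\text{ and }e\restriction K'\text{ is an entry of }e(j)(\rho)\}.$$
Then:

(a) $\mathbf s$ is a construction extending $\mathbf r$ and $\mathbf p'$;

(b) for every $U\in P^{\mathbf r}$ and every string $t$, some condition contained in $U\cap E$ forces $t\trianglelefteq\dot x'$;

(c) $E$ forces that $\dot h(\dot x')=\dot y'$, and that $\dot x'$ avoids every closed nowhere dense set having a $P^{\mathbf r}$-name.

*Proof.* Let $\langle O_\tau\rangle$ present $\dot y$, and let $\langle O'_\tau\rangle$ be its copy. Let $W_{t,\tau}$ be the interior of
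$$\{e\in D_{R\cup\{j\}}:e(j)\ne\bot\text{ and }(e\restriction R)\cup e(j)(\sigma,u)\in O_\tau\text{ for all }\sigma\in2^\omega,\ u\in[t]\}.$$
If $t,t'$ are comparable and $W_{t,\tau}\cap W_{t',\tau'}\neq\emptyset$, then $O_\tau$ meets $O_{\tau'}$, so $\tau,\tau'$ are comparable. We may therefore define
$$\dot h(x)=\bigcup\{\tau:W_{t,\tau}\in\dot G\text{ for some }t\trianglelefteq x\}$$
at those $x$ for which the union is infinite. This function is continuous on its domain.

The filters $\mathcal F^{\mathbf p}_{R\cup K}$, $\mathcal F^{\mathbf r}_{R\cup K}$ and $\mathcal F^{\mathbf p'}_{R\cup K'}$ coincide, and $j$ has the same promises in $\mathbf q$ and in $\mathbf r$.

We write a finite set of facts of $\mathbf s$ as $\Gamma=\Gamma_{\mathbf r}\cup\Gamma'\cup\Lambda$. Here $\Gamma_{\mathbf r}$ comes from $\mathbf r$, $\Gamma'$ comes from $\mathbf p'$, and $\Lambda$ consists of the facts of the new link, about pairs $(g_1,c_1),\dots,(g_l,c_l)$. We may assume $l\ge1$. The sets $N(\Gamma_{\mathbf r})$ and $N(\Gamma')$ are computed in $\mathbf r$ and $\mathbf p'$ respectively.

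**(A)** *There are $N_R\in\mathcal F_R^{\mathbf p}$ and a finite set $\Delta$ of promise facts of $j$ such that every $H\in\operatorname{Map}(R\cup\{j\})$ that preserves $\Delta$ and has $H\restriction R\in N_R$ extends to a member of $N(\Gamma_{\mathbf r})$.*

Indeed, $\mathcal F^{\mathbf r}_{R\cup\{j\}}=\mathcal F^{\mathbf q}_{R\cup\{j\}}$. The facts of $\mathbf q$ are those of $\mathbf p$, which do not involve $j$, and the promise facts of $j$, which are supported in $R\cup\{j\}$.

**(B)** *Let $B$ be the part of $R$ covered by the supports in $\Gamma'$. For a finite tuple $\bar c$ from $D_{K'}$ put*
$$\psi(\Gamma',\bar c)=\{(F\bar c,F\restriction B):F\in N(\Gamma')\}.$$
*This set is open and contains $(\bar c,\mathrm{id})$. If $H\in\operatorname{Map}(R)$ and $(\bar d,H\restriction B)\in\psi(\Gamma',\bar c)$, then some $F\in N(\Gamma')$ extends $H$ and has $F\bar c=\bar d$.*

Openness is 1.2(1). The last sentence holds because changing $F$ on $R\setminus B$ does not affect membership in $N(\Gamma')$.

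**(C)** $\mathbf r\le\mathbf s$.

Given $\Gamma$, consider the existential promise at $\rho$ defined by $\psi(\Gamma',\langle c_1,\dots,c_l\rangle)$. It holds of $(g_1,\dots,g_l,\mathrm{id})$, and this is a fact of $\mathbf r$. Let $H\in N(\Gamma_{\mathbf r})$ preserve this fact. By (B) there is $F\in N(\Gamma')$, agreeing with $H$ on $R$, such that each $Fc_a$ is an entry of $(Hg_a)(\rho)$. Then $H\cup F\in N(\Gamma)$.

**(D)** $\mathbf p'\le\mathbf s$.

Given $\Gamma$, take $N_R,\Delta$ from (A). Let $\mathcal G$ contain $g_1,\dots,g_l$ and the elements occurring in $\Delta$, and let $N$ be adequate. Consider the $F\in N(\Gamma')$ such that $F\restriction R\in N_R$, $F\restriction(R\cup K')\in N$, and the maps $F^w$ exist for $F\restriction R$. They form a member of $\mathcal F^{\mathbf p'}$.

For such an $F$, send each $g\in\mathcal G$ to the function $\sigma\mapsto g(\sigma)^{F\restriction(R\cup K')}$. By 1.4 this preserves $\Delta$ and $\Lambda$. By (A) we can extend further, to a member of $N(\Gamma)$.

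Clause (a) now follows from 1.7(2). Note that $E$ is open in $\mathbf s$.

**(E)** *Let $\Gamma_{\mathbf r},\Gamma'$ and a finite $\mathcal G\subseteq D_j\setminus\{\bot\}$ be given. For every large enough $n$ there are $H\in N(\Gamma_{\mathbf r})$ and $F\in N(\Gamma')$, both the identity on $R$, such that for each $g\in\mathcal G$:*

1. *all entries of $Hg$ have strings of length $n$;*
2. *$(Hg)(\sigma,u)$ does not depend on $\sigma$ when $u(n-1)=1$;*
3. *if $c$ is an entry of $g(\rho)$, then $Fc$ is an entry of $(Hg)(\rho)$, and its string ends in $1$.*

Take $\Delta$ from (A), and enlarge $\mathcal G$ to contain the elements occurring in it. Let $m_0=n-1$ bound the lengths of the relevant strings. Take an adequate $N\subseteq N(\Gamma')\restriction(R\cup K')$.

By freeness choose the maps $F^w$, and also maps $F',F''\in N$, all equal to the identity on $R$. Here $F'$ appends $0^{m_0-m}{}^\frown0$, and $F''$ appends $0^{m_0-m}{}^\frown1$, to strings of length $m\le m_0$. For $g\in\mathcal G$ put
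$$(Hg)(\sigma,u)=\begin{cases}g(\sigma)^{F'}(u)&\text{if }u(m_0)=0,\\ g(\rho)^{F''}(u)&\text{if }u(m_0)=1.\end{cases}$$
All strings on the right have length $n$, so $Hg\in D_j$. Statements 1–3 hold with $F''$ in place of $F$.

Let $H$ be the identity on $R$. The existential promises in $\Delta$ are preserved by 1.4(2), since the $F'$-images of their witnesses have strings ending in $0$. A universal promise in $\Delta$ concerns $n'$-arrays for some $n'\le m_0$. So $u(m_0)$ is the same at all positions of any one array, and 1.4(3) applies. Finally extend $H$ by (A), and extend $F''$ to $F\in N(\Gamma')$. This proves (E).

By (A), a value $e(j)=\bot$ can be replaced by any other value within any neighbourhood of $e$. So (E) also gives:

**(F)** *For each $k$, the points $e$ such that $e(j)\ne\bot$ and all entries of $e(j)$ have strings of length $\ge k$ are dense in $D_{A^{\mathbf r}}$.*

For clause (b), take such an $e\in U$ with $k=|t|$, and take $u\in[t]$. Extend $e$ by $e(j)(\rho,u)$ on $K'$ and by $\bot$ elsewhere. The resulting point lies in the open set $U\cap E\cap\{d:t\trianglelefteq d(k_0')\}$, which is the required condition.

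**(G)** *Let $U\subseteq E$ be a condition and $k<\omega$. Then there are strings $t^*,\tau$ with $|\tau|=k$, and $U^*\in P^{\mathbf r}$ with $U^*\subseteq W_{t^*,\tau}$, such that for all $e'\in U^*$ and $u\in[t^*]$, some point of $U\cap O'_\tau$ extends $e'$ and equals $e'(j)(\rho,u)$ on $K'$.*

Choose $\tau$ of length $k$ and $e\in U\cap O'_\tau$. Choose $\Gamma$ so that
$$N(\Gamma)e\subseteq U,\qquad N(\Gamma')\bigl(e\restriction(R\cup K')\bigr)\subseteq O'_\tau,\qquad(g_1,c_1)=(e(j),e\restriction K').$$
Apply (E) to $\{g_1,\dots,g_l\}$. The resulting map $J=H\cup F$ belongs to $N(\Gamma)$. Replace $e,\Gamma$ by $Je,J\Gamma$. The three displayed properties persist. Now all strings in each $g_a$ have length $n$, the value $g_a(\sigma,u)$ is independent of $\sigma$ when $u(n-1)=1$, and each $t(c_a)$ ends in $1$. Put $t^*=t(c_1)$.

For $s\in2^n$ ending in $1$, let $d_{a,s}$ be the common value of $g_a(\sigma,s^\frown v)$ for all $\sigma,v$. Thus $c_a=d_{a,t(c_a)}$. Consider the universal promise on $n$-arrays which requires that the part of the array indexed by the strings ending in $1$, together with the map on $B$, lies in $\psi(\Gamma',\bar d)$. It holds of $(g_1,\dots,g_l,\mathrm{id})$. Call this fact $\varphi$, and let
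$$U^*=N(\Gamma_{\mathbf r}\cup\{\varphi\})\,(e\restriction A^{\mathbf r}).$$

Let $e'=H(e\restriction A^{\mathbf r})$ with $H\in N(\Gamma_{\mathbf r}\cup\{\varphi\})$, let $u=t^{*\frown}v$, and let $\sigma\in2^\omega$. Since $H$ preserves $\varphi$, (B) gives $F\in N(\Gamma')$ agreeing with $H$ on $R$ such that
$$Fd_{a,s}=(Hg_a)(\sigma,s^\frown v)\qquad\text{for all }a\text{ and all }s\text{ ending in }1.$$
In particular $Fc_1=e'(j)(\sigma,u)$, so $(e'\restriction R)\cup e'(j)(\sigma,u)\in O'_\tau$. The projection of $U^*$ to $R\cup\{j\}$ is open, so this shows $U^*\subseteq W_{t^*,\tau}$.

When $\sigma=\rho$, the map $H\cup F$ also preserves $\Lambda$. Then $(H\cup F)e$ is the point required in (G).

To prove clause (c), let $U\subseteq E$ be a condition, let $k<\omega$, and let $\dot C$ be a $P^{\mathbf r}$-name for a closed nowhere dense set. Take $t^*,\tau,U^*$ from (G). Choose $U^{**}\subseteq U^*$ in $P^{\mathbf r}$ and $t\trianglerighteq t^*$ such that $U^{**}$ forces $[t]\cap\dot C=\emptyset$.

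By (F) pick $e'\in U^{**}$ such that all strings in $e'(j)$ have length at least $|t|$. Applying (G) with $u\in[t]$ shows that
$$U\cap O'_\tau\cap U^{**}\cap\{d:t\trianglelefteq d(k_0')\}$$
is non-empty. This condition forces $\dot x'\notin\dot C$ and $\tau\trianglelefteq\dot y'$. It also forces that $\tau$ appears in the union defining $\dot h(\dot x')$. As $U$ and $k$ were arbitrary, (c) follows. $\square_{1.9}$

**1.10 Theorem.** Assume that $\kappa=\kappa^{<\kappa}=2^{\aleph_0}$, that $\kappa<\lambda\le\chi$, and that $\operatorname{cf}\lambda,\operatorname{cf}\chi\ge\kappa$. Assume also that $\theta^\kappa\le\lambda$ for $\theta<\lambda$ and $\theta^\kappa\le\chi$ for $\theta<\chi$.

Then there are a $(<\kappa)$-closed $\kappa^+$-c.c. forcing $\mathbb A$ and an $\mathbb A$-name $\dot P$ for a c.c.c. forcing such that, in $V^{\mathbb A*\dot P}$:

(a) every $f:2^\omega\to2^\omega$ is continuous on a set of size $\kappa$ that is non-meagre in every non-empty open set;

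(b) $\operatorname{add}(\mathcal M)=\operatorname{non}(\mathcal M)=\kappa$, $\operatorname{cov}(\mathcal M)=\operatorname{cof}(\mathcal M)=\lambda$ and $2^{\aleph_0}=\chi$.

*Proof.* Choose sets $a_\xi\subseteq\xi$ of size $\le\kappa$, for $\xi<\lambda$, listing each bounded subset of $\lambda$ of size $\le\kappa$ exactly $\lambda$ times. Choose $b_\zeta$, for $\zeta<\chi$, in the same way for $\chi$, with $b_1=\emptyset$.

Order $\lambda\times\chi$ lexicographically. Let $\mathbb A$, ordered by extension, consist of the constructions with sorts in $\lambda\times\chi$ that have fewer than $\kappa$ sorts, demands and linked columns, and in which each sort $j=(\xi,\zeta)$ satisfies:

- if $j$ is a Hechler sort, then $\zeta=0$ and $\operatorname{dep}(j)\subseteq a_\xi\times\chi$;
- if $j$ is a function sort, then $\operatorname{dep}(j)\subseteq a_\xi\times b_\zeta$.

For $B\subseteq\lambda\times\chi$ of size $\le\kappa$, let $\operatorname{cl}(B)$ be the least subset of $\lambda$ that contains the first coordinates of members of $B$ and includes $a_\xi$ whenever it contains $\xi$. It has size $\le\kappa$. In any member of $\mathbb A$, the sorts in $\operatorname{cl}(B)\times\chi$ form a closed set.

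*Step 1: closure and chain condition.* By 1.2(4) and 1.7, $\mathbb A$ is $(<\kappa)$-closed.

A member of $\mathbb A$ is determined by its sorts and their kinds, demands, roots and columns. Since $\kappa^{<\kappa}=\kappa$, there are at most $\kappa$ isomorphism types. Hence any family of $\kappa^+$ members of $\mathbb A$ has a subfamily of size $\kappa^+$ such that:

$(\otimes)$ the sets of sorts form a $\Delta$-system with root $R$; the constructions are isomorphic by order isomorphisms fixing $R$ pointwise; and in each of them $\operatorname{dep}(i)\subseteq R$ for every function sort $i\in R$.

For the last requirement, discard the at most $\kappa$ members that meet $\bigcup_{(\xi,\zeta)\in R}(a_\xi\times b_\zeta)$ outside $R$.

Two members of such a family induce the same filter on $R$, and give the same data to the function sorts in $R$. By 1.2(3) and 1.7, their union extends both. So $\mathbb A$ is $\kappa^+$-c.c.

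*Step 2: the forcing $P$.* Let $\mathbf G\subseteq\mathbb A$ be generic. In $V[\mathbf G]$ let $\mathbf a=\bigcup\mathbf G$, as a system, and let $P=P^{\mathbf a}$.

No sequences of length $<\kappa$ are added, so $P^{\mathbf p}$ is unchanged for $\mathbf p\in\mathbf G$. By 1.2, each such $P^{\mathbf p}$ is a complete subforcing of $P$, and their union is dense. The first assertion of 1.5(4) passes to the directed union, so $P$ is c.c.c.

By 1.2(2), every $P$-name for a real or for a closed nowhere dense set is then equivalent to a $P_B^{\mathbf p}$-name in $V$, for some $\mathbf p\in\mathbf G$ and some countable $B$. Since $\mathbf G$ is $(<\kappa)$-directed, one $\mathbf p$ serves for any fewer than $\kappa$ names.

An index $(\xi,\zeta)$ with $\zeta\ne0$ and $b_\zeta=\emptyset$ can only be a Cohen sort. By 1.2(3) and 1.7 it can be added to any member of $\mathbb A$. So all these $\chi$ indices are Cohen sorts of $\mathbf a$. Write $\dot x_\alpha$ for the real of the sort $(\alpha,1)$.

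*Step 3: continuous restrictions.* Let $\mathbf p\in\mathbb A$, and let $\dot f$ be an $\mathbb A*\dot P$-name for a function from $2^\omega$ to $2^\omega$. For each $\alpha<\kappa^+$ choose an extension $\mathbf p_\alpha$ of $\mathbf p$ containing $(\alpha,1)$, a countable $B_\alpha$, and a $P^{\mathbf p_\alpha}_{B_\alpha}$-name $\dot y_\alpha$, such that $\mathbf p_\alpha$ forces
$$\Vdash_{\dot P}\ \dot f(\dot x_\alpha)=\dot y_\alpha .$$

Thin out to obtain $(\otimes)$, and discard the $\alpha\in\operatorname{cl}(R)$. By 1.5(3), $(\alpha,1)$ is now free over $R$ in $\mathbf p_\alpha$. Let $K_\alpha$ be a column that begins with $(\alpha,1)$ and enumerates $\{(\alpha,1)\}\cup(B_\alpha\setminus R)$. Thin out again so that the isomorphisms respect $K_\alpha$ and the presentations of $\dot y_\alpha$.

Each $A^{\mathbf p_\alpha}$ is bounded in both coordinates. We can choose a set $S$ of $\kappa$ remaining indices such that $\bigcup_{\alpha\in S}A^{\mathbf p_\alpha}$ is also bounded in both coordinates. For a coordinate of cofinality greater than $\kappa$ this is automatic. For a coordinate of cofinality $\kappa$, first pass to $\kappa^+$ indices with a common bound.

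Choose $j=(\xi,\zeta)$ such that $a_\xi\times b_\zeta$ contains this union. Then $j$ lies above all these sorts. Fix $\alpha_0\in S$ and apply 1.9 to $\mathbf p_{\alpha_0},R,K_{\alpha_0},\dot y_{\alpha_0}$ and $j$. We get $\mathbf q\in\mathbb A$ extending $\mathbf p$, and a name $\dot h$. We claim that $\mathbf q$ forces that $\dot P$ forces
$$\dot X=\{\dot x_\alpha:\alpha\in S\text{ and }\dot h(\dot x_\alpha)=\dot f(\dot x_\alpha)\}$$
to be non-meagre in every non-empty open set.

Otherwise there are an extension $\mathbf r$ of $\mathbf q$, a condition $U\in P^{\mathbf r}$, a string $t$, and $P^{\mathbf r}$-names $\dot C_n$ for closed nowhere dense sets, such that $(\mathbf r,U)$ forces $\dot X\cap[t]\subseteq\bigcup_n\dot C_n$.

Since $|A^{\mathbf r}|<\kappa$, some $\alpha\in S$ has $A^{\mathbf p_\alpha}\cap A^{\mathbf r}=R$. Since $2^{\aleph_0}=\kappa$, there is $\rho$ at which $j$ has no link in $\mathbf r$. Take $\mathbf s$ and $E$ from 1.9, with $\mathbf p'=\mathbf p_\alpha$. Then $\mathbf s\in\mathbb A$ extends $\mathbf r$ and $\mathbf p_\alpha$. By 1.9(b),(c), $\mathbf s$ together with some condition contained in $U\cap E$ forces
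$$\dot x_\alpha\in[t]\setminus\bigcup_n\dot C_n\qquad\text{and}\qquad\dot h(\dot x_\alpha)=\dot y_\alpha=\dot f(\dot x_\alpha).$$
This is a contradiction.

So in the final model every function is continuous on an everywhere non-meagre set of size at most $\kappa$. In particular $\operatorname{non}(\mathcal M)\le\kappa$.

*Step 4: the cardinals.* For every $\mathbf p\in\mathbb A$ there is $\xi$ with $A^{\mathbf p}\subseteq a_\xi\times\chi$, and 1.8 can be applied with the new sort $(\xi,0)$. By density, any fewer than $\kappa$ members of $\omega^\omega$ in the final model are dominated by the real of one Hechler sort. There are at most $\lambda$ Hechler sorts. Hence $\mathfrak b\ge\kappa$ and $\mathfrak d\le\lambda$.

Fewer than $\lambda$ closed nowhere dense sets have names based on countable sets $B_i$, $i<\theta$, where $\theta<\lambda$. Choose $\alpha\in\lambda\setminus\bigcup_i\operatorname{cl}(B_i)$. By 1.5(3), $x_\alpha$ avoids all these nowhere dense sets. So $\operatorname{cov}(\mathcal M)\ge\lambda$.

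The identities $\operatorname{add}(\mathcal M)=\min\{\mathfrak b,\operatorname{cov}(\mathcal M)\}$ and $\operatorname{cof}(\mathcal M)=\max\{\mathfrak d,\operatorname{non}(\mathcal M)\}$ now give the four values in (b). It follows that the sets from Step 3 have size exactly $\kappa$.

The $\chi$ Cohen sorts give distinct reals. By Step 2 there are at most $\chi^{\aleph_0}\cdot\kappa=\chi$ names for reals, up to equivalence. So $2^{\aleph_0}=\chi$. $\square_{1.10}$

**1.11 Remark.** 1) Adding $\kappa$ Cohen reals to a model of GCH gives the cardinal arithmetic assumed in 1.10. This proves (A).

2) When $\chi=\kappa^+$, the sets in 1.10(a) are as large as the Sierpiński–Zygmund theorem allows.

## §2 Final remarks

We show that the restrictions on $\kappa$ and $\lambda$ in (A) are necessary. The first observation is Sierpiński's classical Fubini argument. The proof of 2.2 adapts ideas from the analysis of the extension by one Cohen real, due to Cichoń and Pawlikowski [CP86] and Pawlikowski [Pa86].

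For $\mathcal I\in\{\mathcal M,\mathcal N\}$ fix a Borel set $U^{\mathcal I}\subseteq2^\omega\times2^\omega$ whose sections $U^{\mathcal I}_z$ form a base of $\mathcal I$. Recall that a continuous function from a subset of $2^\omega$ to $2^\omega$ extends to a total Borel function.

**2.1 Observation.** If $\operatorname{add}(\mathcal I)=\operatorname{cov}(\mathcal I)$, then some $f:2^\omega\to2^\omega$ is continuous only on sets in $\mathcal I$.

*Proof.* Write $2^\omega$ as a well-ordered increasing union of members of $\mathcal I$. Choose $f(x)$ so that $U^{\mathcal I}_{f(x)}$ includes the first member containing $x$. Suppose that $f$ agrees with a Borel function $g$ on $X$.

The Borel set $T=\{(x,y):y\in U^{\mathcal I}_{g(x)}\}$ has all vertical sections in $\mathcal I$, and $X\times X\subseteq T\cup T^{-1}$. By the Kuratowski–Ulam theorem or Fubini's theorem, the section of $T\cup T^{-1}$ at $x$ lies in $\mathcal I$ for $\mathcal I$-almost every $x$. If $X\notin\mathcal I$, we can take such an $x$ in $X$. That section includes $X$, a contradiction. $\square_{2.1}$

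**2.2 Theorem.** If $(*)$ holds, then:

(a) $\operatorname{add}(\mathcal M)=\operatorname{non}(\mathcal M)<\operatorname{cov}(\mathcal M)$;

(b) $\operatorname{add}(\mathcal N)=\operatorname{cov}(\mathcal N)$.

*Proof.* (a) By 2.1, $\operatorname{add}(\mathcal M)<\operatorname{cov}(\mathcal M)$, so $\operatorname{add}(\mathcal M)=\mathfrak b$. Suppose that $\mathfrak b<\operatorname{non}(\mathcal M)$. Let $\mathcal H\subseteq\omega^\omega$ be an unbounded family of strictly increasing functions, of size $\mathfrak b$. Choose $f(x)$ with
$$\{x\circ h:h\in\mathcal H\}\subseteq U^{\mathcal M}_{f(x)}.$$
By $(*)$, $f$ agrees with a Borel function $g$ on a non-meagre set $X$.

The set $T=\{(x,y):y\in U^{\mathcal M}_{g(x)}\}$ is meagre. So there are a pair $(x_0,y_0)$ and a partition of $\omega$ into finite intervals such that no member of $T$ agrees with $(x_0,y_0)$ on infinitely many of the intervals. By unboundedness, some $h\in\mathcal H$ satisfies $h(\min I)>\max I$ for infinitely many of these intervals $I$.

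For such an $I$, the requirements
$$x(n)=x_0(n),\qquad x(h(n))=y_0(n)\qquad(n\in I)$$
concern distinct coordinates, all at least $\min I$. Hence comeagre many $x$ meet them for infinitely many $I$. Take such an $x\in X$. Then $(x,x\circ h)\notin T$, contrary to the choice of $f(x)=g(x)$.

(b) We use Bartoszyński's characterization of $\operatorname{add}(\mathcal N)$ (see [BJ95, §2.3]). It gives a family $\mathcal H\subseteq\omega^\omega$ of size $\operatorname{add}(\mathcal N)$ for which there are no sets $S(n)$, with $|S(n)|\le(n+1)2^n$, such that each $h\in\mathcal H$ has $h(n)\in S(n)$ for all but finitely many $n$.

Suppose that $|\mathcal H|<\operatorname{cov}(\mathcal N)$. Let $Y_0=\prod_{n,k<\omega}2^n$ and $Y_1=\prod_{n<\omega}2^n$. Both are copies of the Cantor space, and $Y_1$ carries the uniform product measure. For $x\in Y_0$ and $h\in\mathcal H$, the set of $y\in Y_1$ with $y(n)=x(n,h(n))$ for infinitely many $n$ is null. So there is $f:Y_0\to Y_1$ such that, for all $x$ and all $h\in\mathcal H$,
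$$f(x)(n)\ne x(n,h(n))\quad\text{for all but finitely many }n.$$
By $(*)$, $f$ is continuous on a non-meagre set $X$.

Let $V_0,V_1,\dots$ list the basic open sets in which $X$ is dense. If $V_i$ restricts no coordinate of the form $(n,k)$, put
$$S_i(n)=\{k:f(x)(n)\ne x(n,k)\text{ for all }x\in X\cap V_i\}.$$
Otherwise put $S_i(n)=\emptyset$. Then $|S_i(n)|<2^n$. If not, density would give $x\in X\cap V_i$ for which the values $x(n,k)$, $k\in S_i(n)$, exhaust $2^n$, leaving no value for $f(x)(n)$.

Fix $h\in\mathcal H$. The sets
$$\{x\in X:f(x)(n)\ne x(n,h(n))\text{ for all }n\ge m\}\qquad(m<\omega)$$
cover $X$ and are closed in $X$. One of them is somewhere dense, so it includes some $X\cap V_i$. Then $h(n)\in S_i(n)$ for all but finitely many $n$. The sets $S(n)=\bigcup_{i\le n}S_i(n)$ contradict the choice of $\mathcal H$. $\square_{2.2}$

**2.3 Conclusion.** 1) Assume GCH. Some cofinality-preserving extension satisfies $(*)$, $\operatorname{non}(\mathcal M)=\kappa$ and $\operatorname{cof}(\mathcal M)=\lambda$ if and only if $\kappa$ is regular uncountable, $\lambda>\kappa$ and $\operatorname{cf}\lambda\ge\kappa$.

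2) In ZFC, either some real function is continuous only on meagre sets, or some real function is continuous only on null sets. So the statements proved consistent in [Sh:473] and [RoSh:736] contradict each other.

*Proof.* 1) Use (A) and 2.2(a). Recall that $\operatorname{add}(\mathcal M)$ is regular, uncountable and at most $\operatorname{cf}(\operatorname{cof}(\mathcal M))$.

2) Use 2.2(b), and 2.1 for $\mathcal N$. $\square_{2.3}$

**2.4 Remark.** The results above determine the possible triples $(\operatorname{non}(\mathcal M),\operatorname{cof}(\mathcal M),2^{\aleph_0})$ under $(*)$ except in one case. We do not know whether $(*)$ is consistent with $\operatorname{cf}(2^{\aleph_0})<\operatorname{non}(\mathcal M)$. Also, [Sh:473] treats functions on $2^\mu$ for uncountable $\mu=\mu^{<\mu}$, whereas the results here concern only $\mu=\aleph_0$.
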